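\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Quasi-compactness of hyperbounded operators]
{An elementary proof of quasi-compactness\\ for hyperbounded Markov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov operator with an invariant probability is {\it hyperbounded} when it takes
some $L^p$ into an $L^q$ with $q>p$. Cohen and Lin, relying on a theorem of Gl\"uck,
showed that such an operator is quasi-compact in every $L^r$, $1<r<\infty$, and
described the periodic behavior of its powers.

We give a short direct proof. By Jensen's inequality, the powers map $L^2$ into spaces
$L^s$ with $s$ arbitrarily large and with uniformly bounded norms, and one Gaussian
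moment computation then shows that they are close to operators of finite rank. The same
two steps prove Gl\"uck's theorem, with a bound on the essential spectral radius which
depends only on $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

We work in the complex spaces $L^p=L^p(\mu)$ of a probability space $(S,\Sigma,\mu)$,
and identify sets which differ by a null set. The norm of $T:L^p\to L^q$ is written
$\|T\|_{p\to q}$, or $\|T\|_p$ when $q=p$. A {\it bi-stochastic Markov operator} is a
positive linear operator $P$ on $L^1$ which preserves integrals and satisfies $P1=1$;
every transition probability leaving $\mu$ invariant gives one. Such a $P$ contracts all
the $L^p$ norms, and its $L^2$ adjoint $P^*$ extends to a bi-stochastic operator as
well. If the only bounded functions fixed by $P$ are the constants, $P$ is {\it ergodic}.

An operator $T$ on a Banach space is {\it quasi-compact} if $\|T^n-F\|<1$ for some $n$
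and some compact $F$, and {\it uniformly ergodic} if $\frac1n\sum_{j=0}^{n-1}T^j$
converges in operator norm. Its {\it essential spectral radius} is
$r_{ess}(T)=\lim_n\big(\inf_F\|T^n-F\|\big)^{1/n}$, where $F$ runs over the compact
operators.
\smallskip

{\bf Definition.} A bi-stochastic $P$ is {\it hyperbounded} if $PL^p\subset L^q$ for
some exponents $1\le p<q\le\infty$. The closed graph theorem then gives
$\|P\|_{p\to q}<\infty$.
\smallskip

The main result of Cohen and Lin on these operators is the following; we have combined
Corollary 3.11, Proposition 3.12 and Theorems 4.11 and 4.12(i),(ii) of \cite{CL}.

\begin{theo}\label{main}
A hyperbounded bi-stochastic Markov operator $P$ is quasi-compact and uniformly ergodic
in every $L^r$, $1<r<\infty$. Moreover, there are a partition $A_0,\dots,A_{k-1}$ of $S$
into sets of positive measure, with conditional expectation $E$, and a permutation $\pi$
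of the indices, of order $d$, with the following properties.

(i) $P1_{A_j}=1_{A_{\pi(j)}}$ and $P^*1_{A_{\pi(j)}}=1_{A_j}$ for every $j$, and $PE=EP$.

(ii) For $1<r<\infty$ there are $C_r<\infty$ and $\rho_r<1$ such that
$$
\|P^n-P^nE\|_r\le C_r\rho_r^n\qquad(n\ge1).
$$
For $f\in L^1$ and $j\ge 0$ we have $P^{nd+j}f\to P^jEf$ in $L^1$, and also a.e.\ if
$f\in L^r$ for some $r>1$. The same holds for $P^*$. The range of $E$ is the space of
$P^d$-invariant functions.

(iii) If $P$ is ergodic, then $k=d$, each $A_j$ has measure $1/d$, and the sets can be
indexed modulo $d$ so that $\pi(j)=j+1$. Thus
$$
P^jEf=d\sum_{\ell=0}^{d-1}\Big(\int_{A_\ell}f\,d\mu\Big)1_{A_{\ell+j}}.
$$
A number $\lambda$ with $|\lambda|=1$ is then an eigenvalue of $P$ in $L^1$ if and only
if $\lambda^d=1$, and its eigenspace is spanned by $\sum_j\lambda^{-j}1_{A_j}$.
\end{theo}

The difficult assertion is quasi-compactness. For symmetric ergodic $P$, the existence
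of a spectral gap was a problem going back to Simon and H{\o}egh-Krohn \cite{SH}. Miclo
\cite{M} solved it by approximating with finite graphs and applying the higher order
Cheeger inequalities of \cite{LOT}; Wang \cite{W2} developed that method further.
Gl\"uck \cite[Theorem 1.1]{G} proved that $r_{ess}(T)<1$ for every positive
power-bounded $T$ on $L^p$ with $TL^p\subset L^q$, $1<p<q<\infty$. His proof uses
ultrapowers, the representation of abstract $L^p$ spaces, Fredholm theory and the
Niiro--Sawashima theorem. He also showed \cite[Section 2]{G} that the result follows
from older theorems of Lotz and Mart\'\i nez, which likewise rest on ultrapowers. The
proof of Theorem \ref{main} in \cite{CL} starts from Gl\"uck's theorem, and adds uniform
ergodic theorems and the cyclicity of the peripheral spectrum of positive operators.

The proof below needs none of these results. In Section 2 we obtain quasi-compactness
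in $L^2$ from two short inequalities, and in Section 3 we derive the rest of Theorem
\ref{main} by a Hilbert space argument. Beyond basic measure theory and functional
analysis, we use only the Riesz--Thorin theorem \cite[Theorem VI.10.11]{DS}: {\it
$\log\|T\|_{p\to q}$ is a convex function of $(1/p,1/q)\in[0,1]^2$.} In Section 4, which
is not needed for Theorem \ref{main}, the same inequalities give Gl\"uck's theorem with
an explicit constant.

The earlier work closest in method is Hare's \cite{H}, which studies hyperbounded
convolution operators through their powers and the sets on which the Fourier transform
is large. She proved in particular that if convolution with a probability $\nu$ on the
circle maps $L^2$ into $L^q$, then $\limsup_{|n|\to\infty}|\hat\nu(n)|^2\le2/q$. Section
2 may be viewed as a version of that approach which requires neither a group nor a basis
of eigenfunctions.

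\section{$L^2$-quasi-compactness of hyperbounded Markov operators}

The first lemma is an iteration in the manner of Moser \cite{Mo}: the exponents grow
geometrically, while the product of the constants converges.

\begin{lem}\label{iteration}
Let $1\le p<\infty$, $\kappa>1$ and $C\ge1$. Let $P$ be a positive operator on $L^p$
with $P1\le1$ and $\|P\|_{p\to\kappa p}\le C$. Then
$$
\|P^n\|_{s\to\kappa^ns}\le M:=C^{\kappa/(\kappa-1)}
\qquad\text{for all } p\le s<\infty \text{ and } n\ge1.
$$
\end{lem}
\begin{proof}
For $t\ge1$ and $f\in L^{tp}$ we have Jensen's inequality $|Pf|^t\le P(|f|^t)$. (Apply
$P$ to $ta^{t-1}|f|-(t-1)a^t\le|f|^t$, use $P1\le1$ and $|Pf|\le P|f|$, and take the
supremum over rational $a>0$.) Therefore
$$
\|Pf\|_{\kappa tp}^t\le\big\|P(|f|^t)\big\|_{\kappa p}
\le C\big\||f|^t\big\|_p=C\|f\|_{tp}^t ,
$$
that is, $\|P\|_{tp\to\kappa tp}\le C^{1/t}$. Compose these bounds for $t=\kappa^js/p$,
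$0\le j<n$. The product of the constants is at most
$C^{1+\kappa^{-1}+\kappa^{-2}+\cdots}=M$.
\end{proof}

The second lemma is a quantitative relative of Grothendieck's theorem \cite{Gr} that a
closed subspace of $L^2$ consisting of bounded functions has finite dimension. Estimates
of this kind are classical for lacunary series \cite{Ru} and for Euclidean sections of
convex bodies \cite{FLM}, and the averaging in the proof is a standard device.

\begin{lem}\label{gauss}
Let $m\ge1$ be an integer, and let $K$ be a linear operator with $\|K\|_{2\to2m}\le M$.
Then $\|K-F\|_2\le2M/\sqrt m$ for some operator $F$ on $L^2$ of rank less than $m$.
\end{lem}
\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be independent standard complex Gaussian variables. Then
$\sum_i z_i\gamma_i$ is distributed as $(\sum_i|z_i|^2)^{1/2}\gamma_1$, while
$|\gamma_1|^2$ and $\sum_i|\gamma_i|^2$ have the densities $e^{-x}$ and
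$x^{m-1}e^{-x}/(m-1)!$ on $(0,\infty)$. Hence
$$
\mathbb E\Big|\sum_iz_i\gamma_i\Big|^{2m}=m!\Big(\sum_i|z_i|^2\Big)^m,\qquad
\mathbb E\Big(\sum_i|\gamma_i|^2\Big)^m=\frac{(2m-1)!}{(m-1)!}.
$$
If $f_1,\dots,f_m$ are orthonormal in $L^2$, the hypothesis gives
$$
\int\Big|\sum_i\gamma_iKf_i\Big|^{2m}d\mu\le M^{2m}\Big(\sum_i|\gamma_i|^2\Big)^m .
$$
Take expectations and divide by $m!$. Together with H\"older's inequality, this yields
$$
\Big(\sum_{i=1}^m\|Kf_i\|_2^2\Big)^m\le\int\Big(\sum_{i=1}^m|Kf_i|^2\Big)^md\mu
\le\binom{2m-1}{m}M^{2m}\le(4M^2)^m .
$$
So an orthonormal family all of whose members satisfy $\|Kf\|_2>2M/\sqrt m$ has fewer
than $m$ members. Choose a maximal such family (possibly empty), and let $\Pi$ be the
orthogonal projection on its span. Maximality gives $\|K(I-\Pi)\|_2\le2M/\sqrt m$, so we
can take $F=K\Pi$.
\end{proof}

\begin{theo}\label{qc}
A hyperbounded bi-stochastic Markov operator $P$ is quasi-compact in $L^2$.
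\end{theo}
\begin{proof}
Let $PL^p\subset L^q$, where we may assume $p<q<\infty$. Interpolating with
$\|P\|_\infty=1$ if $p<2$, and with $\|P\|_1=1$ if $p>2$, we get
$\|P\|_{2\to2\kappa}<\infty$ for some $\kappa>1$. By Lemma \ref{iteration} there is an
$M$ with $\|P^n\|_{2\to2\kappa^n}\le M$ for all $n$. Fix an integer $m>4M^2$, and then
$n$ with $\kappa^n\ge m$. Lemma \ref{gauss}, applied to $K=P^n$, gives $F$ of finite
rank with $\|P^n-F\|_2\le 2M/\sqrt m<1$.
\end{proof}

\section{Cyclic behavior and limit theorems}

In this section we show that every bi-stochastic $P$ which is quasi-compact in $L^2$
satisfies all the conclusions of Theorem \ref{main}. As in Foguel \cite{F}, Rosenblatt
\cite{R} and \cite[Section 4]{CL}, we look at the functions whose norm is preserved by
the powers of $P$. Put
$$
H_n:=\{f\in L^2:\|P^nf\|_2=\|f\|_2\},\qquad H:=\bigcap_{n\ge1}H_n .
$$
Expanding the square and using $\|P^*\|_2\le1$, we find
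\begin{equation}\label{defect}
\|f-P^{*n}P^nf\|_2^2\le\|f\|_2^2-\|P^nf\|_2^2 .
\end{equation}
Thus $H_n=\ker(I-P^{*n}P^n)$, and $(H_n)$ is a decreasing sequence of closed subspaces.

\begin{lem}\label{splitting}
Let $P$ be bi-stochastic and quasi-compact in $L^2$. Then $H$ has finite dimension, the
orthogonal projection $E$ on $H$ commutes with $P$, and $\|P^N(I-E)\|_2<1$ for some $N$.
\end{lem}
\begin{proof}
Let $\|P^{n_0}-F\|_2<1$ with $F$ compact. Since $F$ takes weakly null sequences to norm
null sequences and $P$ is a contraction, for every $n\ge n_0$ we have
\begin{equation}\label{weak}
\limsup_{i\to\infty}\|P^ng_i\|_2<1
\quad\text{if } \|g_i\|_2=1 \text{ and } g_i\to0 \text{ weakly.}
\end{equation}
In particular $H_{n_0}$ contains no infinite orthonormal sequence. Its dimension is
therefore finite, and $H=H_N$ for some $N\ge n_0$. By the definition of $H$, the
operator $P$ maps $H$ isometrically into itself, hence onto itself, and then
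$P^*H=P^*PH=H$. This proves $PE=EP$.

If $\|P^N(I-E)\|_2=1$, there are unit vectors $g_i\perp H$ with $\|P^Ng_i\|_2\to1$, and
we may assume that they converge weakly to some $g\perp H$. By \eqref{defect},
$g=P^{*N}P^Ng$, so $g\in H_N=H$. Hence $g=0$, which contradicts \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{qc}, $P$ is quasi-compact in $L^2$; we make no other use of
hyperboundedness. Take $E$ and $N$ from Lemma \ref{splitting}.
\smallskip

(i) The space $H$ contains $1$ and is closed under conjugation. It is also closed under
$f\mapsto|f|$, because $|P^nf|\le P^n|f|$. So the sets $A$ with $1_A\in H$ form an
algebra, which is finite since $\dim H<\infty$; let $A_0,\dots,A_{k-1}$ be its atoms.
For real $f\in H$ and $a\in\mathbb R$ we have
$$
1_{\{f>a\}}=\lim_{n\to\infty}\min\{1,n(f-a)^+\}\in H .
$$
Hence $H$ is spanned by the $1_{A_j}$, and $E$ is the conditional expectation for this
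partition. The identity $PE=EP$ extends to $L^1$ by continuity.

The function $g=P1_{A_j}\in H$ satisfies $0\le g\le1$ and
$\int g^2d\mu=\mu(A_j)=\int g\,d\mu$, so it is the indicator of a non-empty union of
atoms. These $k$ indicators add up to $P1=1$, so they are the indicators of the $k$
atoms in some order. This defines $\pi$. The formula for $P^*$ follows from $P^*P=I$ on
$H$.
\smallskip

(ii) Put $R=P(I-E)$, so that $R^n=P^n-P^nE$ for $n\ge1$. Since $\|R^N\|_2<1$, the norms
$\|R^n\|_2$ tend to zero exponentially, while $\|R^n\|_1\le2$ and $\|R^n\|_\infty\le2$.
Interpolation (used in this way in \cite[Theorem VII.4.1]{R}) gives
$\|R^n\|_r\le C_r\rho_r^n$ for $1<r<\infty$. The operators $P^nE$ have finite rank, so
$P$ is quasi-compact in $L^r$. They are periodic in $n$, because $P^dE=E$, so $P$ is
uniformly ergodic in $L^r$.

For $f\in L^r$ we have $\sum_n\|R^nf\|_1<\infty$, whence $R^nf\to0$ a.e. By density,
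$\|R^nf\|_1\to0$ for every $f\in L^1$. The stated limits follow, since
$R^{nd+j}=P^{nd+j}-P^jE$. In particular $P^df=f$ if and only if $f=Ef$. Finally,
$P^{*n}-P^{*n}E$ is the adjoint of $R^n$, so its norms also decay exponentially for
$1<r<\infty$, and the same arguments apply to $P^*$.
\smallskip

(iii) The union of the atoms in a cycle of $\pi$ has a $P$-invariant indicator. For
ergodic $P$ there is thus a single cycle, so $k=d$, and the atoms have equal measure
because $P$ preserves integrals. If $Pf=\lambda f$ with $f\in L^1$ and $|\lambda|=1$,
then $\|f-Ef\|_1=\|R^nf\|_1\to0$, so $f=\sum_jc_j1_{A_j}$. For such a function the
equation $Pf=\lambda f$ reads $c_{j-1}=\lambda c_j$ for all $j$ modulo $d$. It has a
non-zero solution exactly when $\lambda^d=1$, and then $c_j=\lambda^{-j}c_0$.
\end{proof}

The decomposition also gives the sharp norm condition for aperiodicity, that is, for
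$d=1$.

\begin{cor}\label{aperiodic}
Let $P$ be bi-stochastic with $PL^p\subset L^q$, $1\le p<q\le\infty$, and let $k$ be as
in Theorem \ref{main}. Then $\|P\|_{p\to q}\ge k^{1/p-1/q}$. In particular, $P$ is
ergodic and aperiodic whenever $\|P\|_{p\to q}<2^{1/p-1/q}$.
\end{cor}
\begin{proof}
Some atom $A$ has $\mu(A)\le1/k$, and $P1_A$ is the indicator of a set of the same
measure. Hence $\|P\|_{p\to q}\ge\mu(A)^{1/q-1/p}\ge k^{1/p-1/q}$. When $k=1$, part (ii)
of the theorem says that $P^nf\to\int f\,d\mu$ for every $f\in L^1$.
\end{proof}

{\bf Remarks.} 1. The cyclic shift on $k$ points gives equality in the corollary. For
$p=2$ and $q=4$ or $3$, the condition for aperiodicity is that of \cite[Theorems 5.1 and
5.3]{CL}, which were proved by the method of Wang \cite{W1}. The range $2<q<3$ is the
subject of \cite[Problem 2]{CL}.

2. The proof that unimodular eigenvalues have their eigenfunctions in $H$ does not use
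ergodicity. Hence $d$ is always the least common multiple of the orders of these
eigenvalues, which is the definition of the period in \cite{CL}.

\section{The essential spectral radius of hyperbounded positive operators}

Lemma \ref{iteration} does not require an invariant measure. The usual change of density
by a superharmonic function therefore extends Section 2 to general positive operators.
We write $r(T)$ for the spectral radius, and $p'$ for the exponent dual to $p$.

\begin{theo}\label{positive}
Let $1<p<q<\infty$, and let $T$ be a positive operator on $L^p$ with $TL^p\subset L^q$.
Then
$$
r_{ess}(T)\le\sqrt{p/q}\ r(T)\quad\text{if } p\le2,\qquad
r_{ess}(T)\le\sqrt{q'/p'}\ r(T)\quad\text{if } p>2 .
$$
In particular, $r_{ess}(T)<1$ when $T$ is power-bounded.
\end{theo}
\begin{proof}
Suppose first that $p\le2$. Fix $\lambda>r(T)$ and put
$u=\sum_{n\ge0}\lambda^{-n}T^n1\in L^p$; then $u\ge1$ and $Tu\le\lambda u$. Let $\nu$ be
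the probability proportional to $u^p\mu$, and define $Qf=T(uf)/(\lambda u)$ on
$L^p(\nu)$. This operator is positive, is similar to $T/\lambda$, and satisfies
$Q1\le1$. It maps $L^p(\nu)$ boundedly into $L^q(\nu)$, since $u^{p-q}\le1$ gives
$$
\int|Qf|^qu^p\,d\mu\le\lambda^{-q}\int|T(uf)|^q\,d\mu .
$$
We now take all norms with respect to $\nu$, and put $\kappa=q/p$. Fix an integer
$a\ge1$ with $\kappa^ap\ge2$. By Lemma \ref{iteration}, there is an $M$ with
$\|Q^a\|_{p\to2}\le M$ and $\|Q^n\|_{2\to2\kappa^n}\le M$ for all $n$. Lemma
\ref{gauss}, with $m=\lfloor\kappa^n\rfloor$, provides operators $F_n$ of finite rank
such that
$$
\|Q^{n+a}-F_nQ^a\|_p\le\|Q^n-F_n\|_2\,\|Q^a\|_{p\to2}
\le2M^2\lfloor\kappa^n\rfloor^{-1/2}.
$$
Taking $n$th roots, we get $r_{ess}(T)=\lambda\,r_{ess}(Q)\le\lambda\kappa^{-1/2}$. Now
let $\lambda$ decrease to $r(T)$.

Suppose next that $p>2$. Write $T=JV$, where $V:L^p\to L^q$ is bounded and
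$J:L^q\to L^p$ is the inclusion, and put $U=VJ$. The identities $T^{n+1}=JU^nV$ and
$U^{n+1}=VT^nJ$ show that $T$ and $U$ have the same spectral radius and the same
essential spectral radius. By reflexivity, so has $U^*=J^*V^*$. This is a positive
operator on $L^{q'}$ with range in $L^{p'}$, and $q'<p'<2$, so the first case applies to
it.
\end{proof}

{\bf Remarks.} 1. The last assertion is Gl\"uck's theorem. Using ultraproducts, he also
obtained in \cite{G} a uniform bound $r_{ess}(T)\le c<1$, with $c$ depending on
quantitative data of $T$. The constants in Theorem \ref{positive} involve neither
$\|T\|_{p\to q}$ nor the power bound. For convolution with a probability on the circle
and $p=2$, the theorem reduces to Hare's inequality quoted in the introduction.

2. Quasi-compactness is known under the weaker assumption that
$\{|Pf|^p:\|f\|_p\le1\}$ is uniformly integrable; see \cite[Corollary 2.3]{G} and
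\cite[Proposition 3.6]{CL}. Lemma \ref{iteration} needs a gain in the exponent, and we
do not reprove that extension.

\end{document}
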